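\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[CAT(1) spaces without a centre]{Finite-dimensional CAT(1) spaces of radius less than $\pi$ without a centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact finite-dimensional $\CAT(1)$ spaces of radius less than $\pi$ on which a finite group, which may be taken abelian, acts isometrically without a fixed point. The centre theorem of Balser and Lytchak thus fails in the range of radii which arises in Tits' centre conjecture.
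\end{abstract}


\maketitle

\section{Introduction}

\subsection{Context}

Many canonical objects of algebraic geometry, such as the optimal destabilizing cocharacters of Kempf \cite{Ke78}, are distinguished points of convex subsets of spherical buildings. The strong form of Tits' centre conjecture predicts that this is a general phenomenon: a closed convex subset of a spherical building should either be a building, or contain a point fixed by its stabilizer; see \cite{KlLe06,BaMaRo12}. This is known for subcomplexes of thick buildings, by a case by case analysis \cite{MuTi06,LeRa11,Ra13}, and for subsets of dimension at most two \cite{BaLy05}.

Balser and Lytchak studied the conjecture through the intrinsic geometry of the convex subset, which is a finite-dimensional $\CAT(1)$ space. Say that such a space has a \emph{centre} if its isometry group fixes a point. They proved the following two results.
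\begin{enumerate}
\item A closed convex subset of a spherical building which is not a building has radius $<\pi$ \cite[Theorem 1.1]{BaLy06}.
\item A finite-dimensional $\CAT(1)$ space of radius $\leq\pi/2$ has a centre \cite[Proposition 1.4]{BaLy05}.
\end{enumerate}
The second one extends earlier work on spaces of radius $<\pi/2$ \cite{LaSc97} and on compact spaces \cite{FuNaSh06}. It fails in infinite dimension, as shown by the permutations of the coordinates on the positive part of a Hilbert sphere \cite{FuNaSh06,BaLy05}. The gap between (1) and (2) leaves open a purely metric version of the conjecture:
\begin{quote}
\emph{Does every finite-dimensional $\CAT(1)$ space of radius $<\pi$ have a centre?}
\end{quote}
By (1), a positive answer would prove the strong centre conjecture in all types at once. The inequality between radius and diameter on which (2) rests does hold for every radius $<\pi$ \cite[Proposition 1.2]{BaLy05}. We show that the answer is nevertheless negative, even for compact spaces.

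\subsection{Overview}

Suppose that a finite group $G$ acts without fixed points on a $\CAT(1)$ space, which we call the equator. Join it to a discrete set of poles, freely permuted by $G$. There is still no fixed point, and the only points at distance $\pi$ from a given pole are the other poles. We would like to cut off their tips.

In section~\ref{sec:blunt}, we show that this can be done when the equator is a join of large discs: the tip is replaced by a small product of negatively curved copies of some of these discs. The curvature computation extends the one for warped products \cite{BiON69}, and the use of a large warping factor to absorb the variation of a metric is in the spirit of \cite{FaJo89}. A blunted pole is, however, no longer within $\pi/2$ of all the points of these discs, which could cancel the gain. In section~\ref{sec:actions}, we avoid this by blunting different poles along different discs. The discs themselves come from the fixed point free actions of Floyd and Richardson \cite{FlRi59} and Oliver \cite{Ol75}.

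\subsection{Results}

A finite group is an \emph{Oliver group} if it acts smoothly on a closed disc without a fixed point. These groups are described in \ref{sub:Oliver}.

\begin{thm}\label{thm:main}
Let $G$ be a finite group. Let $H_1,\dots,H_m$ be subgroups of $G$ with trivial intersection, such that $H_a$ acts smoothly without a fixed point on a closed disc of dimension $d_a$. Then $G$ acts by isometries, without a fixed point, on a compact $\CAT(1)$ space $X$ with
\[
\rad(X)<\pi\quad\mbox{and}\quad\dim(X)\leq\sum_{a=1}^{m}[G:H_a]\,(d_a+1).
\]
In particular, $X$ has no centre.
\end{thm}

\begin{example}
The theorem applies to $G=H\times H$ for every Oliver group $H$. It applies to the abelian group $(\mathbb{Z}/30\mathbb{Z})^3$, with its three coordinate planes. It also applies to the alternating group $A_6$, with the stabilizers of four letters. Since $A_5$ acts smoothly on $S^6$ with a single fixed point \cite{Mo87}, hence on a $6$-disc with none, this last case gives an example of dimension at most $168$.
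\end{example}

Conversely, a finite group which acts without a fixed point on a compact $\CAT(1)$ space of radius $<\pi$ is an Oliver group (proposition~\ref{prop:converse}). Up to passing from $H$ to $H\times H$, the metric hypotheses thus force no fixed points beyond those forced by topology:

\begin{cor}\label{cor:class}
Let $\mathcal{C}$ be a class of finite groups which is stable under direct products. The following conditions are equivalent:
\begin{enumerate}
\item Every isometric action of a group in $\mathcal{C}$ on a compact finite-dimensional $\CAT(1)$ space of radius $<\pi$ has a fixed point.
\item Every smooth action of a group in $\mathcal{C}$ on a closed disc has a fixed point.
\end{enumerate}
\end{cor}

\begin{rem}
The spaces constructed here have variable curvature, and they do not decide the centre conjecture for convex subsets of buildings. They show that it cannot be deduced from the $\CAT(1)$ inequality, finite dimensionality, compactness and the bound on the radius.
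\end{rem}

\subsection{Notations}

\subsubsection{Spaces}

Our reference for $\CAT(\kappa)$ spaces is \cite{BrHa99}. All of ours are complete and non-empty. As in \cite{BaLy05}, geodesics in a $\CAT(1)$ space are only required between points at distance $<\pi$, and
\[
\rad(X)\eqd\inf_{x\in X}\sup_{y\in X}d(x,y).
\]
Replacing the metric of theorem~\ref{thm:main} by the induced length metric does not change the distances $<\pi$, so $X$ may also be taken geodesic. We write $\dim$ for the topological dimension. For compact $\CAT(1)$ spaces, it equals the geometric dimension used in \cite{BaLy05}, by \cite{Kl99}.

\subsubsection{Cones}\label{sub:cones}

A \emph{$\CAT(0)$ cone} is a $\CAT(0)$ space $K$ with an action of the multiplicative group $\R_{>0}$ fixing a point $o$, such that $d(tx,ty)=t\,d(x,y)$ and such that $t\mapsto tx$ is a geodesic ray issuing from $o$, of speed $|x|:=d(o,x)$, for every $x\neq o$. For $x,y\neq o$, the comparison angle at $o$ between $sx$ and $ty$ is non-decreasing in $s$ and $t$, and is unchanged when both are multiplied by the same factor. It is therefore constant, equal to the Alexandrov angle $\angle(x,y)$ at $o$. Thus
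\[
\langle x,y\rangle\eqd\tfrac12\left(|x|^2+|y|^2-d(x,y)^2\right)=|x||y|\cos\angle(x,y).
\]
In other words, $K$ is the Euclidean cone over its unit sphere
\[
\Sigma(K)\eqd\left(\{x\in K:|x|=1\},\angle\right),
\]
which is a $\CAT(1)$ space by Berestovskii's theorem \cite[II.3.14]{BrHa99}. A finite product of $\CAT(0)$ cones is a $\CAT(0)$ cone, and its pairing is the sum of the pairings of the factors. We view each factor as a subset of the product.

\subsubsection{Oliver groups}\label{sub:Oliver}

By \cite{Ol75}, the following conditions on a finite group $H$ are equivalent:
\begin{enumerate}
\item $H$ acts smoothly on a closed disc without a fixed point.
\item $H$ acts simplicially on a finite contractible complex without a fixed point.
\item There is no chain $H''\triangleleft H'\triangleleft H$ such that $H'/H''$ is cyclic while $H''$ and $H/H'$ have prime power order (possibly $1$).
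\end{enumerate}
For instance, all non-solvable groups are Oliver groups, and so is $(\mathbb{Z}/30\mathbb{Z})^2$, which has three non-cyclic Sylow subgroups.

\section{Blunted cones}\label{sec:blunt}

\subsection{The metrics}

\subsubsection{~}

We need two metrics on each disc. Only the first one is invariant.

\begin{lem}\label{lem:metrics}
Let $H$ be a finite group acting smoothly on a closed disc $Z$ of dimension $\geq2$, and let $\eta>0$. There are Riemannian metrics $g$ and $h$ on $Z$, and a vector field $n$ pointing outwards along $\partial Z$, such that:
\begin{enumerate}
\item $g$ is $H$-invariant.
\item $(Z,h)$ is a closed ball of radius $\eta$ in the hyperbolic space of curvature $-1$.
\item Along $\partial Z$, the field $n$ is orthogonal to $\partial Z$ for both $g$ and $h$, and the Lie derivatives $\mathcal{L}_ng$ and $\mathcal{L}_nh$ are non-negative on $T\partial Z$.
\end{enumerate}
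\end{lem}

\begin{proof}
The normal exponential map of any invariant metric gives an equivariant collar of $\partial Z$. Let $n$ be equal to its outward coordinate field near $\partial Z$. Take a metric which is a product near $\partial Z$ for this collar, and let $g$ be its average over $H$. This is again a product near $\partial Z$, so $\mathcal{L}_ng=0$ there. By the uniqueness of collars up to isotopy, there is a diffeomorphism from $Z$ onto a hyperbolic ball of radius $\eta$ which maps $n$ to a radial field along the boundary. Let $h$ be the pull-back of the hyperbolic metric. Then $\mathcal{L}_nh\geq0$ on $T\partial Z$ since the ball is convex.
\end{proof}

\subsubsection{~}\label{sub:data}

For the rest of this section, we fix closed discs $Z_1,\dots,Z_m$ of dimension $\geq2$ with smooth actions of finite groups $H_1,\dots,H_m$. We choose $(g_a,h_a,n_a)$ on $Z_a$ as in lemma~\ref{lem:metrics}, with $\eta=\frac{1}{4m}$. Let $(Z_a^+,h_a)$ be the concentric closed hyperbolic ball of radius $2\eta$, and extend $g_a$ and $n_a$ to a metric and a vector field on $Z_a^+$. We set $Z=\prod_aZ_a$, and we denote by $Z^\circ$ the product of the interiors of the $Z_a^+$.

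The construction depends upon two constants $\lambda,c>0$. Smoothing the corner of $t\mapsto\max(t,2c)$, we obtain a smooth convex function $\varphi:\R\rightarrow\R$ with
\[
\varphi(t)=2c\quad\mbox{for }t\leq\tfrac32c,\qquad\varphi(t)=t\quad\mbox{for }t\geq3c.
\]
Then $0\leq\varphi'\leq1$ and $\varphi(t)\geq\max(t,2c)$, hence $\varphi(t)-t\varphi'(t)\geq0$. The function
\[
\rho(s,r)\eqd s\,\varphi(r/s)\qquad(s>0,\ r\in\R)
\]
is therefore positive, convex, homogeneous of degree one, and non-decreasing in each variable. For $r\geq0$, it extends by continuity to $s=0$, with $\rho(0,r)=r$.

\subsubsection{~}

Let $(\theta,r_1,\dots,r_m)$ be the coordinates on $\R^{m+1}$. For $\epsilon\geq0$, set
\[
\sigma\eqd\sqrt{\theta^2+\epsilon^2},\qquad u_a\eqd\lambda\,\rho(\sigma,r_a),\qquad\Gamma_a\eqd u_a^2\,g_a+\sigma^2\,h_a
\]
and consider the quadratic form
\begin{equation}\label{eq:q}
q_\epsilon\eqd d\theta^2+\sum_{a=1}^mdr_a^2+\sum_{a=1}^m\Gamma_a.
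\end{equation}
For $\epsilon>0$, this is a Riemannian metric on $\R^{m+1}\times Z^\circ$, invariant under $\theta\mapsto-\theta$. The functions $\sigma$ and $u_a$ are then smooth, positive and convex on $\R^{m+1}$, and they are non-decreasing in every coordinate on the half-space $\theta\geq0$.

\subsection{Curvature}

\begin{prop}\label{prop:curv}
If $\lambda$ is large enough, and if $c$ is small enough in terms of $\lambda$, then $q_\epsilon$ has non-positive sectional curvature for every $\epsilon>0$.
\end{prop}

The proof occupies \ref{sub:tensor}--\ref{sub:endcurv}. By symmetry, we may work at a point where $\theta\geq0$. In this subsection, $\langle-,-\rangle$ and $|-|$ refer to $q_\epsilon$.

\subsubsection{~}\label{sub:tensor}

Let $e_0,\dots,e_m$ be the coordinate fields of $\R^{m+1}$, with partial derivatives $\partial_0,\dots,\partial_m$. Let $\Gamma=\oplus_a\Gamma_a$ be the metric on a fibre of the projection to $\R^{m+1}$, let $D$ be its Levi-Civita connection, and set $S_i=\frac12\Gamma^{-1}\partial_i\Gamma$. For vector fields $v$ and $w$ on $Z^\circ$, the Koszul formula gives
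\begin{gather*}
\nabla_{e_i}e_j=0,\qquad\nabla_{e_i}v=\nabla_ve_i=S_iv,\\
\nabla_vw=D_vw-\sum_i\langle S_iv,w\rangle e_i.
\end{gather*}
The self-adjoint endomorphism $S_i$ is block diagonal. We describe its block on $TZ_a^+$, dropping the index $a$ from $u_a$, $g_a$, $h_a$ and $\Gamma_a$. Set
\[
P\eqd u^2\,\Gamma^{-1}g,\qquad Q\eqd\sigma^2\,\Gamma^{-1}h=1-P,\qquad\omega_i\eqd\partial_i\log(u/\sigma).
\]
The block is then
\begin{equation}\label{eq:S}
S_i=(\partial_i\log u)\,P+(\partial_i\log\sigma)\,Q.
\end{equation}
In particular, the $S_i$ commute and are positive semi-definite. In a basis which is orthogonal for both $g$ and $h$, the endomorphism $P$ is diagonal, with entries of the form $u^2\gamma/(u^2\gamma+\sigma^2)$ where $\gamma>0$ does not depend upon the point of $\R^{m+1}$. Thus $\partial_iP=2\omega_iPQ$. Using $P+Q=1$, we obtain
\begin{equation}\label{eq:dS}
\partial_iS_j+S_iS_j=\frac{\partial_i\partial_ju}{u}\,P+\frac{\partial_i\partial_j\sigma}{\sigma}\,Q+\omega_i\omega_j\,PQ,
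\qquad DS_i=\omega_i\,DP.
\end{equation}

Let $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Since the $S_i$ commute and the first expression in (\ref{eq:dS}) is symmetric in $i$ and $j$, the formulas for $\nabla$ give
\begin{gather*}
R(e_i,e_j)=0,\qquad R(e_i,v)e_j=(\partial_iS_j+S_iS_j)v,\\
R(v,w)e_i=(D_vS_i)w-(D_wS_i)v.
\end{gather*}
Let $\mathcal{R}$ be the quadratic form on bivectors attached to the symmetric bilinear form $(x\wedge y,x'\wedge y')\mapsto\langle R(x,y)y',x'\rangle$. Its value on a decomposable unit bivector is the sectional curvature. If $\mathcal{R}^\Gamma$ is the analogous form for the fibre, then by the Gauss equation,
\[
\mathcal{R}(\zeta)=\mathcal{R}^\Gamma(\zeta)-\sum_i\langle(\Lambda^2S_i)\zeta,\zeta\rangle\quad\mbox{for}\quad\zeta\in\Lambda^2TZ^\circ.
\]

\subsubsection{~}

We will show that $\mathcal{R}(\xi)\leq0$ for every bivector $\xi$. As $\Lambda^2\R^{m+1}$ lies in the kernel of $\mathcal{R}$, we may assume that
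\[
\xi=\sum_{i,a}e_i\wedge y_{i,a}+\sum_a\zeta_a+\sum_{a<b}\zeta_{a,b}
\]
with $y_{i,a}\in TZ_a^+$, $\zeta_a\in\Lambda^2TZ_a^+$ and $\zeta_{a,b}\in TZ_a^+\wedge TZ_b^+$. The fibre is a Riemannian product, and on it the $a$-th block of $S_i$ depends only upon the point of $Z_a^+$. The above formulas therefore give
\[
\mathcal{R}(\xi)=\sum_a\mathcal{R}\Big(\sum_ie_i\wedge y_{i,a}+\zeta_a\Big)-\sum_{a<b}\sum_i\langle(\Lambda^2S_i)\zeta_{a,b},\zeta_{a,b}\rangle.
\]
Since $S_i\geq0$, it is sufficient to treat each term of the first sum. We fix $a$ and again drop it from the notations. Set
\[
Y\eqd\sum_i\omega_iy_i,\qquad T(v\wedge w)\eqd(D_vP)w-(D_wP)v,\qquad u'\eqd\frac{\partial u_a}{\partial r_a}.
\]
By (\ref{eq:dS}) and the convexity of $u$ and $\sigma$,
\[
\mathcal{R}\Big(\sum_ie_i\wedge y_i\Big)=-\sum_{i,j}\langle(\partial_iS_j+S_iS_j)y_i,y_j\rangle\leq-\langle PQY,Y\rangle.
\]
The cross term between $\sum_ie_i\wedge y_i$ and $\zeta$ equals $-2\langle T\zeta,Y\rangle$. In the Gauss equation, we only keep the term of the coordinate $r_a$, for which $S_i=(u'/u)P$ by (\ref{eq:S}). This yields
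\begin{equation}\label{eq:bound}
\mathcal{R}\Big(\sum_ie_i\wedge y_i+\zeta\Big)\leq-\langle PQY,Y\rangle+2|T\zeta||Y|+\mathcal{R}^\Gamma(\zeta)-\frac{u'^2}{u^2}\langle(\Lambda^2P)\zeta,\zeta\rangle.
\end{equation}

\subsubsection{~}\label{sub:endcurv}

Set $L=\sqrt{u^2+\sigma^2}$ and $\tau=u^2/L^2$, so that $0<\tau<1$ and
\[
\Gamma=L^2\,\Gamma_\tau\quad\mbox{with}\quad\Gamma_\tau\eqd\tau g+(1-\tau)h.
\]
The metrics $\Gamma_\tau$ for $\tau\in[0,1]$ form a smooth family on the compact manifold $Z_a^+$. This family does not depend upon $\lambda$, $c$ or $\epsilon$, and $D$ is the Levi-Civita connection of $\Gamma_\tau$. We claim that there is a constant $C\geq1$, depending only upon the pairs $(g_a,h_a)$, such that
\begin{gather*}
P\geq\frac{\tau}{C},\qquad PQ\geq\frac{\tau(1-\tau)}{C},\\
|T\zeta|\leq\frac{C\tau(1-\tau)}{L}|\zeta|,\qquad\mathcal{R}^\Gamma(\zeta)\leq\frac{C\tau-1}{L^2}|\zeta|^2.
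\end{gather*}
By scaling, it is sufficient to check this for $\Gamma_\tau$. The first two inequalities follow from
\[
P=\tau\,\Gamma_\tau^{-1}g\quad\mbox{and}\quad Q=(1-\tau)\,\Gamma_\tau^{-1}h.
\]
The same formulas show that $DP=-DQ$ is both $O(\tau)$ and $O(1-\tau)$, which gives the third one. The last one holds because $\Gamma_0=h$ has constant curvature $-1$.

Completing the square, we find that the first two terms on the right of (\ref{eq:bound}) add up to at most $C^3\tau|\zeta|^2/L^2$. Also $\Lambda^2P\geq\tau^2/C^2$ and $u^2=\tau L^2$. Hence
\[
\mathcal{R}\Big(\sum_ie_i\wedge y_i+\zeta\Big)\leq\Big(2C^3\tau-1-\frac{u'^2}{C^2}\,\tau\Big)\frac{|\zeta|^2}{L^2}.
\]
Now suppose that
\begin{equation}\label{eq:constants}
\lambda^2\geq2C^5\quad\mbox{and}\quad18\,C^3\lambda^2c^2\leq1.
\end{equation}
If $r_a\geq3c\sigma$, then $u'=\lambda$ and the right-hand side is non-positive by the first condition. If $r_a\leq3c\sigma$, then $u\leq3c\lambda\sigma$, so $\tau\leq9\lambda^2c^2$ and it is non-positive by the second one. This proves proposition~\ref{prop:curv}.\qed

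\subsection{Convexity}

From now on, $\lambda$ and $c$ satisfy (\ref{eq:constants}), and $c$ is so small that moreover
\begin{equation}\label{eq:small}
4\lambda^2c^2\,g_a\leq h_a\quad\mbox{on }Z_a\mbox{ for every }a.
\end{equation}
We define a closed convex cone $B$ in $\R^{m+1}$ and a manifold with corners $M$ by
\[
B\eqd\{(\theta,r_1,\dots,r_m):\theta\geq0\mbox{ and }r_a\geq c\theta\mbox{ for all }a\},\qquad M\eqd B\times Z.
\]
For $\epsilon\geq0$, let $d_\epsilon(x,y)$ be the infimum of the $q_\epsilon$-lengths of the piecewise smooth paths from $x$ to $y$ in $M$. The projection $M\rightarrow B$ is proper, and it is $1$-Lipschitz for every $d_\epsilon$.

\begin{prop}\label{prop:CAT0}
For every $\epsilon>0$, $(M,d_\epsilon)$ is a $\CAT(0)$ space.
\end{prop}

\begin{proof}
We first show that $M$ is locally convex in $(\R^{m+1}\times Z^\circ,q_\epsilon)$. By \cite{Bi74}, a closed domain with smooth boundary in a Riemannian manifold is locally convex if its second fundamental form is positive semi-definite.

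The domain $\theta\geq0$ is locally convex, since its boundary is the fixed locus of an isometry, hence totally geodesic. For a function $f$ on $\R^{m+1}$, the formulas of \ref{sub:tensor} show that the Hessian of $f$ for $q_\epsilon$ is the orthogonal sum of its Euclidean Hessian and of $\sum_i(\partial_if)S_i$. Take $f=c\theta-r_a$. Near a point where $f=0$ and $\theta\geq0$, we have $r_a<\frac32c\sigma$, so $\Gamma$ does not depend upon $r_a$ and the Hessian reduces to $cS_0$. This is non-negative for $\theta\geq0$. Thus the inequality $r_a\geq c\theta$ defines a locally convex subset of the domain $\theta\geq0$.

Finally, consider the domain where the $a$-th component lies in $Z_a$. By lemma~\ref{lem:metrics}, $n_a$ is an outward normal field along its boundary. Its second fundamental form is therefore the restriction to the boundary of
\[
\frac{\mathcal{L}_{n_a}q_\epsilon}{2|n_a|}=\frac{u_a^2\,\mathcal{L}_{n_a}g_a+\sigma^2\,\mathcal{L}_{n_a}h_a}{2|n_a|},
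\]
which is non-negative by the same lemma.

So $M$ is locally convex, and by proposition~\ref{prop:curv} it is locally $\CAT(0)$. It is complete because $M\rightarrow B$ is proper and $1$-Lipschitz, and it is contractible. We conclude by the Cartan--Hadamard theorem \cite[II.4.1]{BrHa99}.
\end{proof}

\subsection{The limit cone}

\subsubsection{~}

Let $W$ be the metric space obtained from $(M,d_0)$ by identifying the points at distance zero. We write $[b,z]$ for the image of $(b,z)\in B\times Z$.

\begin{prop}\label{prop:W}
The space $W$ is a proper $\CAT(0)$ cone for the dilations $t[b,z]=[tb,z]$, and $|[b,z]|$ is the Euclidean norm of $b$.
\end{prop}

\begin{proof}
When $\epsilon$ decreases to $0$, the forms $q_\epsilon$ decrease to $q_0$, uniformly on compact subsets of $M$. Hence $d_\epsilon$ decreases to $d_0$. Since $d_0\leq d_1$, the map $M\rightarrow W$ is continuous.

The form $q_0$ vanishes along the connected fibre $\{0\}\times Z$, whose image is a single point $o$. The path $t\mapsto(tb,z)$ has speed $|b|$, and so does its projection to $B$. It is therefore a geodesic ray, and $d_0(o,[b,z])=|b|$. In particular, the closed balls around $o$ are images of compact sets, so $W$ is proper. By the homogeneity of $\rho$, the map $(b,z)\mapsto(tb,z)$ multiplies $q_0$ by $t^2$, and $d_0$ by $t$.

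Fix $x,y\in M$ and let $p_\epsilon$ be their midpoint for $d_\epsilon$, with $0<\epsilon\leq1$. By proposition~\ref{prop:CAT0}, we have for every $w\in M$
\[
d_0(w,p_\epsilon)^2\leq d_\epsilon(w,p_\epsilon)^2\leq\tfrac12d_\epsilon(w,x)^2+\tfrac12d_\epsilon(w,y)^2-\tfrac14d_\epsilon(x,y)^2.
\]
The $p_\epsilon$ have bounded projections to $B$, so they have a limit point $p\in M$ as $\epsilon\rightarrow0$. Then for every $w\in M$,
\[
d_0(w,p)^2\leq\tfrac12d_0(w,x)^2+\tfrac12d_0(w,y)^2-\tfrac14d_0(x,y)^2.
\]
Taking $w=x$ and $w=y$ shows that $p$ is a midpoint. The complete space $W$ is thus geodesic and satisfies the Bruhat--Tits inequality: it is $\CAT(0)$.
\end{proof}

\subsubsection{~}

Let $C_a$ be the Euclidean cone over the Riemannian manifold $(Z_a,\lambda^2g_a)$. It is the metric quotient of $\R_{\geq0}\times Z_a$ for the form $dr^2+\lambda^2r^2g_a$, and $H_a$ acts on it by isometries. Set $E_0=\prod_aC_a$. The next proposition contains all that we need to know about $W$.

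\begin{prop}\label{prop:blunt}
With notations as above:
\begin{enumerate}
\item The subset $\theta=0$ of $W$ is closed, convex and canonically isometric to $E_0$. In particular, each $C_a$ is a proper $\CAT(0)$ cone.
\item For every $y\in W\setminus E_0$ and every $a\in\{1,\dots,m\}$, there is a unit vector $e\in C_a$ with $\langle y,e\rangle>0$.
\item There is a unit vector $x_0\in W$ with $\langle x_0,y\rangle\geq-\frac{\sqrt3}{2}|y|$ for all $y\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The restriction of $q_0$ to $\theta=0$ is $\sum_a(dr_a^2+\lambda^2r_a^2g_a)$, which defines $E_0$. The retraction $(\theta,r,z)\mapsto(0,r,z)$ of $M$ does not increase $q_0$, because $\rho(\theta,r_a)\geq r_a$. So $E_0$ is isometrically embedded in $W$. Being complete and geodesic, it is closed and convex, and so are its factors.

(2) For fixed $z$, the map $b\mapsto[b,z]$ from the convex cone $B$ to $W$ is $1$-Lipschitz and preserves norms. Therefore
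\begin{equation}\label{eq:flat}
\langle[b,z],[b',z]\rangle\geq b\cdot b'\quad\mbox{for all }b,b'\in B.
\end{equation}
Write $y=[b,z]$ with $b=(\theta,r_1,\dots,r_m)$ and $\theta>0$. Let $b'\in B$ be the unit vector of the $r_a$-axis. Then $e=[b',z]$ lies in $C_a$, and $\langle y,e\rangle\geq r_a\geq c\theta>0$.

(3) Fix $z_0\in Z$ and set $b_0=(1,c,\dots,c)$. Over $b_0$, we have $\Gamma_a=4\lambda^2c^2g_a+h_a\leq2h_a$ by (\ref{eq:small}). Since $(Z_a,h_a)$ has diameter $\frac{1}{2m}$, the fibre over $b_0$ has diameter less than $1$. All of its points have norm $|b_0|\geq1$, so the angle between any two of them is at most $\pi/3$. For $b\neq0$ in $B$, we have $b_0\cdot b\geq0$, and (\ref{eq:flat}) gives
\[
\angle([b_0,z_0],[b,z])\leq\angle([b_0,z_0],[b_0,z])+\angle([b_0,z],[b,z])\leq\frac\pi3+\frac\pi2.
\]
We take for $x_0$ the unit vector on the ray through $[b_0,z_0]$.
\end{proof}

\section{Actions without fixed points}\label{sec:actions}

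\subsection{The construction}

Let $G$ and $H_1,\dots,H_m$ be as in theorem~\ref{thm:main}, and let $Z_a$ be a closed disc of dimension $d_a$ on which $H_a$ acts without a fixed point. Then $G\neq1$ and $d_a\geq2$. We apply section~\ref{sec:blunt} to these discs.

\subsubsection{The equator}

The group $G$ acts by isometries on the Riemannian manifold
\[
\coprod_{a=1}^mG\times_{H_a}(Z_a,\lambda^2g_a),
\]
whose connected components are indexed by the $G$-set $I=\coprod_aG/H_a$. For $i\in I$, let $C(i)$ be the Euclidean cone over the corresponding component, and set
\[
E\eqd\prod_{i\in I}C(i).
\]
This is a proper $\CAT(0)$ cone by proposition~\ref{prop:blunt}. The group $G$ acts on it by isometries commuting with the dilations, and $\gamma\in G$ maps $C(i)$ to $C(\gamma i)$. Let $i_a\in G/H_a$ be the trivial coset, so that $C(i_a)=C_a$. Then
\[
E=E_0\times E_1\quad\mbox{with}\quad E_1\eqd\prod_{i\notin\{i_1,\dots,i_m\}}C(i).
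\]

\subsubsection{The poles}

Set $N=W\times E_1$. This is a proper $\CAT(0)$ cone which contains $E$ as a closed convex subcone. We take one copy of $N$ for each element of $G$, and glue these copies along $E$:
\[
K\eqd(G\times N)/\sim\qquad\mbox{where}\qquad(\gamma,e)\sim(1,\gamma e)\quad\mbox{for }\gamma\in G,\ e\in E.
\]
By Reshetnyak's gluing theorem \cite[II.11.3]{BrHa99}, $K$ is a $\CAT(0)$ space in which each copy is isometrically embedded. It is proper since $G$ is finite. The dilations of the copies agree on $E$, and they make $K$ a $\CAT(0)$ cone. Left multiplication defines an isometric action of $G$ on $K$, which extends the action on $E$. We identify $N$ with the copy indexed by $1$, so that $K$ is the disjoint union of $E$ and of the sets $\gamma(N\setminus E)$ for $\gamma\in G$. By \ref{sub:cones},
\[
X\eqd\Sigma(K)
\]
is a compact $\CAT(1)$ space with an isometric action of $G$.

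\subsection{Proof of theorem~\ref{thm:main}}

\subsubsection{Fixed points}

The group $G$ freely permutes the sets $\gamma(N\setminus E)$, so a fixed vector $y\in K$ belongs to $E$. Its component in $C(i_a)=C_a$ is fixed by $H_a$. Since $H_a$ has no fixed point on $Z_a$, this component is the apex. Every element of $I$ is a translate of some $i_a$, thus $y=o$. So $G$ has no fixed point on $X$.

\subsubsection{Radius}

Let $x=(x_0,o)\in W\times E_1$, with $x_0$ as in proposition~\ref{prop:blunt}. As $X$ is compact, it is sufficient to show that $\angle(x,y)<\pi$ for every $y\in X$.

Suppose first that $y=(y_0,y_1)$ belongs to $N=W\times E_1$. Then
\[
\langle x,y\rangle=\langle x_0,y_0\rangle\geq-\tfrac{\sqrt3}{2}|y_0|\geq-\tfrac{\sqrt3}{2},
\]
hence $\angle(x,y)\leq\frac{5\pi}{6}$.

Otherwise $y=\gamma(y_0,y_1)$ with $\gamma\neq1$ and $y_0\in W\setminus E_0$. Since the $H_a$ have trivial intersection, we may choose $a$ with $\gamma\notin H_a$. Proposition~\ref{prop:blunt} gives a unit vector $e\in C_a$ such that
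\[
\langle y,\gamma e\rangle=\langle y_0,e\rangle>0.
\]
Now $\gamma e$ belongs to $C(\gamma i_a)$, which is a factor of $E_1$ because $\gamma i_a$ is a non-trivial coset of $H_a$. Therefore $\langle x,\gamma e\rangle=0$, and
\[
\angle(x,y)\leq\angle(x,\gamma e)+\angle(\gamma e,y)<\frac\pi2+\frac\pi2.
\]

\subsubsection{Dimension}

Set $d=\sum_a[G:H_a](d_a+1)$. By construction, $N$ is the image of a manifold with corners of dimension $d+1$ under a locally Lipschitz map, and the inverse image of $\Sigma(N)$ is a compact manifold with corners of dimension $d$. On unit vectors, the angle is at most $\pi/2$ times the distance. So $X$, which is a finite union of copies of $\Sigma(N)$, has Hausdorff dimension at most $d$. Its topological dimension is then also at most $d$, and theorem~\ref{thm:main} is proved.\qed

\subsection{The converse}

\begin{prop}\label{prop:converse}
Let $G$ be a finite group acting by isometries, without a fixed point, on a compact $\CAT(1)$ space $X$ of radius $<\pi$. Then $G$ is an Oliver group.
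\end{prop}

\begin{proof}
In $X$, geodesics of length $<\pi$ are unique and depend continuously upon their end points, and balls of radius $<\pi/2$ are convex \cite[II.1.4]{BrHa99}. In particular, $X$ is contractible. Choose a finite $G$-stable subset $A$ of $X$ such that the open balls of radius $\frac12$ around its points cover $X$. The non-empty intersections of these balls are convex of diameter $\leq1$, hence contractible. The nerve of this covering is thus a finite contractible complex with vertex set $A$, on which $G$ acts simplicially.

If $G$ fixed a point of the nerve, it would stabilize a simplex. The vertices of this simplex would form a $G$-stable subset of $X$ contained in a ball of radius $\frac12$, whose circumcentre \cite[II.2.7]{BrHa99} would be fixed by $G$. So $G$ has no fixed point on the nerve, and it is an Oliver group by \ref{sub:Oliver}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:class}]
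Condition (2) says that $\mathcal{C}$ contains no Oliver group, so it implies (1) by proposition~\ref{prop:converse}. If $\mathcal{C}$ contains an Oliver group $H$, it also contains $H\times H$, and (1) fails by theorem~\ref{thm:main} applied to the subgroups $H\times1$ and $1\times H$.
\end{proof}

\subsection{Remaining questions}

Theorem~\ref{thm:main} does not apply to $A_5$, which has no proper Oliver subgroup. Does its conclusion hold for every Oliver group? Can the radius of a finite-dimensional example be arbitrarily close to $\pi/2$? And can its diameter be less than $\pi$?

\end{document}
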